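\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\Prob}{\mathbb P}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{On the limits of finite orbits in Ledrappier's shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in Ledrappier's shift every convex combination of Haar measures
of closed invariant subgroups is a weak limit of uniform measures on single
finite orbits. The same holds for the analogues of the $\times2,\times3$
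action over $\F_p[t]$, with any number of generators. It follows from our
construction that the simplex of invariant measures of each of these actions
has the Poulsen simplex, and hence every metrizable Choquet simplex, as a
closed face.

For Ledrappier's shift modulo $3$ we also obtain every mixture of orbits whose
periods are powers of $3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and let $g_1=t,g_2,\dots,g_r$ be nonzero polynomials in
$\F_p[t]$. Put $R=\F_p[t,g_1^{-1},\dots,g_r^{-1}]$ and
$g^a=g_1^{a_1}\cdots g_r^{a_r}$ for $a\in\Z^r$. The compact group
$X=\Hom_{\F_p}(R,\F_p)$ is an $R$-module by $(hx)(w)=x(hw)$, and $\Z^r$ acts on
it by $\sigma^ax=g^ax$. This is the counterpart in characteristic $p$ of
Furstenberg's $\times2,\times3$ action \cite{F}. When $r=2$ and $g_2=-1-t$, the
coordinates $x_a=x(g^a)$ identify $X$ with \emph{Ledrappier's shift} \cite{Le}
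\[
\{x\in\F_p^{\Z^2}:\ x_{i,j}+x_{i+1,j}+x_{i,j+1}=0\ \text{ for all }i,j\}.
\]

Let $\cM$ be the simplex of invariant probability measures on $X$, with the
weak topology. An \emph{orbit measure} is the uniform measure on a single
finite orbit. If a closed subgroup $Y\subset X$, with Haar measure $m_Y$, is
invariant under $q\Z^r$ for some $q=p^k$, $k\ge0$, we set
\[
\lambda_Y=q^{-r}\sum_{a\in B_q}\sigma^a_*m_Y\in\cM,
\qquad B_q=\{0,\dots,q-1\}^r .
\]
This does not depend on the choice of $q$. We call these measures
\emph{algebraic} and write $\cA$ for the set of them. It contains $\delta_0$,
$m_X$, and the Haar measure of every closed invariant subgroup.

\begin{thm}\label{t1}
The closure of $\cA$ is convex. Each of its elements is a limit of orbit
measures, and also a limit of ergodic algebraic measures.
\end{thm}

\begin{thm}\label{t2}
Let $X$ be Ledrappier's shift with $p=3$. The set of orbit measures of points
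that are fixed by $3^k\Z^2$ for some $k$ has convex closure.
\end{thm}

For instance, the three constant configurations are fixed points when $p=3$. By
Theorem \ref{t2} there are periodic configurations in which the symbols $0$ and
$1$ both have frequency arbitrarily close to $\frac12$, so that the symbol $2$
almost disappears.

The Poulsen simplex \cite{P} is the unique metrizable Choquet simplex, other
than a point, whose extreme points are dense. Every metrizable Choquet simplex
is affinely homeomorphic to one of its closed faces. Both facts are proved in
\cite{LOS}.

\begin{cor}\label{c1}
The simplex $\cM$ has a closed face affinely homeomorphic to the Poulsen
simplex. Hence every metrizable Choquet simplex is affinely homeomorphic to a
closed face of $\cM$.
\end{cor}

The problem behind these statements is to decide which non-ergodic measures are
limits of closed orbits of a higher rank abelian action. In rank one, pieces of
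orbits can be concatenated, and for $r=1$ Theorem \ref{t1} and Corollary
\ref{c1} concern the full shift. In higher rank no such gluing is available,
and the answer can be quite different. For $\times2,\times3$ on the circle,
Downarowicz and Huczek \cite{DH} raised, on numerical evidence, the possibility
that finite orbits converge to a combination of Lebesgue measure and atomic
measures. Kadyrov \cite{K} proved that for five or more multiplicatively
independent integers, every limit of finite orbits of growing cardinality is
non-atomic. For the diagonal group on the space of lattices, Solan and Yifrach
\cite{SY} constructed non-ergodic limits of compact orbits, in which prescribed
measures account for a definite portion of the mass. Theorem \ref{t1} settles
the problem for mixtures of algebraic measures in the actions above. All of
them occur, with exactly the prescribed weights, however large the rank is.

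Kitchens and Schmidt \cite{KS} and Einsiedler \cite{Ei} used the Frobenius map
to produce many invariant sets and measures in characteristic $p$. The measures
$\lambda_Y$ and the change of scale $\Delta$ used below belong to that circle
of ideas. The Frobenius map also gives non-ergodic limits easily, but with a
remainder that one cannot prescribe. The reason is that Ledrappier's rule holds
on every triangle of side $p^k$. If two vertices of such a triangle lie in
regions that imitate two different measures, the third sees the sum of the two
patterns, which in general imitates neither. One therefore needs a single set
of small density that separates the two regions at all scales at once. To our
knowledge, neither the two theorems nor the corollary were known for
Ledrappier's shift.

We spread the passage from one region to the other over a large number of
scales. Each scale supplies one independent random variable, and every
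multi-affine polynomial in these variables is realized by a point of $X$
outside a set of small density. It then suffices to find two multi-affine maps
whose zero sets are almost complementary. This would be impossible for
multilinear maps on uniformly distributed vectors, whose zero sets are
positively correlated \cite{Lo}, but in the affine case a random choice works.
The corresponding step for Theorem \ref{t2} rests on Elias's argument
\cite{El} for random linear codes on the erasure channel.

We do not decide whether the whole of $\cM$ is the Poulsen simplex, nor whether
finitely supported measures are dense in $\cM$, which is a case of a question
of Levit and Vigdorovich \cite{LV}. Our method says nothing about the circle.

\section{Proof of Theorem \ref{t1}}

The letters $q,q',q_0,q_1$ denote powers of $p$. Put $d=\sum_i\deg g_i$ and
$\e=(1,0,\dots,0)$, and let $\cP_L$ be the space of polynomials of degree less
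than $L$. We write $\|\mu-\nu\|_L$ for the supremum of $|\mu(A)-\nu(A)|$ over
the events $A$ that depend only on the restriction of $x$ to $\cP_L$. Every
finite subset of $R$ lies in some $g^{-a}\cP_L$, so these seminorms define the
topology of $\cM$. Distances between laws on a finite set are measured in the
same way.

\subsection{Change of scale}
Since $h^q=h(t^q)$ for $h\in R$, every $w\in R$ has a unique expansion
\[
w=\sum_{j=0}^{q-1}t^j\,(C_jw)^q,\qquad C_jw\in R .
\]
The Cartier operators $C_j=C_j^{(q)}$ are $\F_p$-linear and satisfy
\begin{equation}\label{cartier}
\begin{gathered}
C_j(h^qw)=h\,C_jw,\qquad C_0(tw)=t\,C_{q-1}w,\\
C_{j+1}(tw)=C_jw\quad(j<q-1).
\end{gathered}
\end{equation}
On polynomials, $C_j(\sum_n w_nt^n)=\sum_k w_{j+qk}t^k$. In particular
$C_j(g^b)\in\cP_d$ for $b\in B_q$. Whether $C_{q-1}(g^a)$ vanishes depends only
on $a$ modulo $q$.

\begin{lemma}\label{sparse}
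The proportion $\omega(q)$ of $a\in B_q$ with $C^{(q)}_{q-1}(g^a)\ne0$ tends to
$0$ as $q\to\infty$.
\end{lemma}

\begin{proof}
Fix a power $Q>d$ of $p$ and let $C=C^{(Q)}_{Q-1}$. Write $q=Q^nq'$ with
$q'<Q$, so that $C^{(q)}_{q-1}=C^{(q')}_{q'-1}\circ C^n$. For uniform
$a\in B_q$ write $a=\sum_{l<n}Q^lb_l+Q^na'$, with independent uniform digits
$b_l\in B_Q$. By \eqref{cartier}, $C^n(g^a)=u_ng^{a'}$, where $u_0=1$ and
$u_{l+1}=C(u_lg^{b_l})$. If $u_l\in\cP_d$ then $\deg(u_lg^{b_l})<Qd$, so by
induction all the $u_l$ lie in $\cP_d$. As $C$ vanishes on $\cP_d$, we have
$u_n=0$ as soon as one digit $b_l$ is zero. Thus $\omega(q)\le(1-Q^{-r})^n$.
\end{proof}

Let $X_q=\Hom_{\F_p}(R,\cP_q^*)$, with the action of $\Z^r$ defined as on $X$.
The formula $(\Delta y)(w)=\sum_{j<q}y(C_jw)(t^j)$ defines a continuous
homomorphism $\Delta:X_q\to X$. It satisfies $\Delta\sigma^a=\sigma^{qa}\Delta$
and
\begin{equation}\label{delta}
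(\Delta y)(Ph^q)=y(h)(P)\qquad(P\in\cP_q,\ h\in R).
\end{equation}
To an invariant probability measure $\rho$ on $X_q$ we associate
\[
\widehat\rho=q^{-r}\sum_{a\in B_q}\sigma^a_*\Delta_*\rho\in\cM .
\]
If $\rho$ is ergodic, or an orbit measure, then so is $\widehat\rho$. The
\emph{marginal} of $\rho$ is the law of $(y(1),y(t),\dots,y(t^{d-1}))$. For a
subspace $V\subset\cP_q^*$, let $u_V$ be the uniform law on $V^d$.

\begin{lemma}\label{scale}
Let $Y_1,Y_2$ be closed subgroups of $X$ invariant under $q_0\Z^r$, and let
$L\ge1$ and $\eps>0$. There is $q$ with the following property. Let
$V_i\subset\cP_q^*$ be the space of restrictions to $\cP_q$ of the elements of
$Y_i$. If $\rho$ is an invariant probability measure on $X_q$ whose marginal is
within $\eps$ of $\frac12(u_{V_1}+u_{V_2})$, then
\[
\bigl\|\widehat\rho-\tfrac12(\lambda_{Y_1}+\lambda_{Y_2})\bigr\|_L\le2\eps .
\]
\end{lemma}

\begin{proof}
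Put $L'=L+q_0d$. Choose $q'>L'$ with $L'\omega(q')\le\eps$, and let $q=q_0q'$.
Call $c\in B_{q'}$ good if $C^{(q')}_{q'-1}(g^{c+s\e})=0$ for $0\le s<L'$. All
but a proportion at most $\eps$ of the $c$ are good.

If $c$ is good, no exponent that occurs in $g^c$ is congruent modulo $q'$ to
one of $-1,\dots,-L'$. Therefore
\[
g^{q_0c}=g^c(t^{q_0})=\sum_{k<d}t^{qk}P_k,\qquad
P_k\in\F_p[t^{q_0}],\quad\deg P_k\le q-L' .
\]
For $u\in\cP_{L'}$ we have $P_ku\in\cP_q$, and \eqref{delta} gives
\begin{equation}\label{window}
(\sigma^{q_0c}\Delta y)(u)=\sum_{k<d}y(t^k)(P_ku).
\end{equation}
Suppose that $(y(t^k))_{k<d}$ has law $u_{V_i}$. We may regard its entries as
the restrictions of independent elements $\ell_k$ of $Y_i$ with law $m_{Y_i}$.
The right side of \eqref{window} is then $(\sum_kP_k\ell_k)(u)$. The group
$Y_i$ is an $\F_p[t^{q_0}]$-module, so $(\ell_k)\mapsto\sum_kP_k\ell_k$ is a
continuous homomorphism from $Y_i^d$ to $Y_i$. It is onto, because it sends
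$(t^{qk}\ell)_k$ to $g^{q_0c}\ell$. Hence $\sum_kP_k\ell_k$ has law $m_{Y_i}$.

Under the hypothesis of the lemma we get, for every good $c$,
\[
\bigl\|\sigma^{q_0c}_*\Delta_*\rho-\tfrac12(m_{Y_1}+m_{Y_2})\bigr\|_{L'}
\le\eps .
\]
Apply $\sigma^b$ with $b\in B_{q_0}$, noting that $g^b\cP_L\subset\cP_{L'}$,
and average over $b+q_0c\in B_q$.
\end{proof}

\subsection{Independent variables at separated scales}
Let $\theta:R\to E$ be a ring homomorphism onto a finite field, and put
$\zeta=\theta(t)$. In this subsection $q,q',q_1$ are powers of $|E|$, so that
$\theta(h^q)=\theta(h)$. Let $\cC_q$ be the $E$-vector space of $\F_p$-linear
maps $D:R\to E$ such that
\[
D(h^qw)=\theta(h)D(w)\qquad(h,w\in R).
\]
It contains $\theta$. For $D\in\cC_q$, the function
$\wt D(a)=D(g^a)/\theta(g^a)$ is $q\Z^r$-periodic, and $\wt\theta=1$.

For $D\in\cC_q$ and $D'\in\cC_{q'}$ define
\[
(D*_qD')(w)=\sum_{j<q}D(t^j)\,D'(C^{(q)}_jw).
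\]
By \eqref{cartier} this is an element of $\cC_{qq'}$. Let $a=b+qc$ with
$b\in B_q$. We claim that if $\wt{D'}(c+k\e)=\wt{D'}(c)$ for $0\le k<d$, then
\begin{equation}\label{product}
\wt{D*_qD'}(a)=\wt D(a)\,\wt{D'}(c).
\end{equation}
Indeed, the hypothesis says that $D'(g^cu)=\theta(u)D'(g^c)$ for $u\in\cP_d$.
Since $C_j(g^a)=g^cC_j(g^b)$ and $C_j(g^b)\in\cP_d$,
\[
(D*_qD')(g^a)=D'(g^c)\sum_{j<q}D(t^j)\,\theta(C_jg^b)=D'(g^c)\,D(g^b).
\]
Dividing by $\theta(g^a)=\theta(g^b)\theta(g^c)$ gives \eqref{product}.

A polynomial is \emph{multi-affine} if it has degree at most one in each
variable. Periodic functions on $\Z^r$ are viewed as random variables, with
density as the probability.

\begin{lemma}\label{realize}
Let $n\ge1$ and $\eps>0$. There are $q_1$, a $q_1\Z^r$-periodic set
$\Omega\subset\Z^r$ of density at least $1-\eps$, and a $q_1\Z^r$-periodic map
$\xi=(\xi_1,\dots,\xi_n):\Z^r\to E^n$, such that
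\begin{itemize}
\item the $\xi_j$ are independent, and $\xi_j+1$ has the same law as $\xi_j$;
\item for every multi-affine $F:E^n\to E$ there is $D_F\in\cC_{q_1}$ with
\[
\wt{D_F}(a+k\e)=F(\xi(a))\qquad(a\in\Omega,\ 0\le k<d).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\psi(w)=\theta(tw')$, where $w'$ is the derivative of $w$. Then
$\psi\in\cC_{|E|}$ and $\psi(tw)=\zeta(\psi(w)+\theta(w))$. Choose $q$ with
$2dn\,\omega(q)\le\eps$, put $s=q|E|$, and let
\[
\varphi=\theta*_q\psi\in\cC_s,\qquad\text{that is,}\qquad
\varphi(w)=\sum_{j<q}\zeta^j\psi(C_jw).
\]
From \eqref{cartier} and $\sum_j\zeta^j\theta(C_jw)=\theta(w)$ we obtain
\begin{align*}
\varphi(t^qw)&=\zeta\,(\varphi(w)+\theta(w)),\\
\varphi(tw)-\zeta\varphi(w)&=\psi(tC_{q-1}w)-\zeta^q\psi(C_{q-1}w).
\end{align*}
The first identity gives $\wt\varphi(a+q\e)=\wt\varphi(a)+1$, so the law of
$\wt\varphi$ is invariant under adding $1$. The second shows that
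$\wt\varphi(a+\e)=\wt\varphi(a)$ outside a set of density at most $\omega(q)$.

Let $q_1=s^n$ and $\xi_j(a)=\wt\varphi(\lfloor a/s^{j-1}\rfloor)$, integer parts
being taken coordinatewise. This depends only on the $j$-th digit of $a$ in
base $s$, so the $\xi_j$ are independent. Let $\Omega$ be the set of $a$ such
that, for each $j\le n$, the function $\wt\varphi$ is constant on
$\lfloor a/s^{j-1}\rfloor+\{0,\dots,2d\}\e$. Its density is at least
$1-2dn\,\omega(q)$.

By linearity it is enough to treat $F=\prod_{j\in I}\xi_j$. Put
$\varphi_j=\varphi$ for $j\in I$ and $\varphi_j=\theta$ otherwise, and let
\[
D_F=\bigl(\cdots((\varphi_1*_s\varphi_2)*_{s^2}\varphi_3)\cdots\bigr)
*_{s^{n-1}}\varphi_n .
\]
If $a\in\Omega$ and $a'=a+k\e$ with $0\le k<d$, then $\wt\varphi$ equals
$\xi_j(a)$ on $\lfloor a'/s^{j-1}\rfloor+\{0,\dots,d-1\}\e$. Applying
\eqref{product} $n-1$ times gives $\wt{D_F}(a')=\prod_{j\in I}\xi_j(a)$.
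\end{proof}

\subsection{Almost complementary zero sets}

\begin{lemma}\label{zeros}
Assume that $E\ne\F_p$. For every $\eps>0$ there is $n$ with the following
property. If $\xi_1,\dots,\xi_n$ are independent $E$-valued random variables
whose laws are invariant under adding $1$, then there are maps
$F_i:E^n\to E^{M_i}$, $i=1,2$, with multi-affine coordinates, such that each of
the events
\[
\{F_1(\xi)\ne0,\ F_2(\xi)=0\},\qquad\{F_1(\xi)=0,\ F_2(\xi)\ne0\}
\]
has probability at least $\frac12-\eps$.
\end{lemma}

\begin{proof}
Let $J_1$ be a set of representatives for the cosets of $\F_p$ in $E$, and let
$J_2=E\setminus J_1$. Both sets have at least two elements, so
$\kappa_i=1-1/|J_i|$ lies in $(0,1)$. Let $N_i$ be the number of $j$ with
$\xi_j\in J_i$. Then $N_1$ is binomial with parameters $n$ and $1/p$, and
$N_1+N_2=n$. Put
\[
m_1=n/p,\qquad m_2=n-m_1,\qquad M_i=\lceil\kappa_i^{-m_i}\rceil,\qquad
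T=n^{1/4}.
\]

We choose $F_i$ at random, independently of $\xi$. Its $M_i$ coordinates are
independent copies of $\prod_{j\le n}(\xi_j-\alpha_j)$, where the $\alpha_j$
are independent and uniform in $J_i$. Given $\xi$, each coordinate is nonzero
with probability $\kappa_i^{N_i}$. Hence
\begin{align*}
\Prob(F_i(\xi)\ne0\mid\xi)&\le M_i\kappa_i^{N_i}\le2\kappa_i^{T}
&&\text{if }N_i\ge m_i+T,\\
\Prob(F_i(\xi)=0\mid\xi)&\le\exp(-M_i\kappa_i^{N_i})\le\exp(-\kappa_i^{-T})
&&\text{if }N_i\le m_i-T .
\end{align*}
Let $A_i=\{N_i\le m_i-T\}$. By the central limit theorem,
$\Prob(A_i)\to\frac12$ as $n\to\infty$. On $A_i$ we also have
$N_{3-i}\ge m_{3-i}+T$. Say that a failure occurs if, for some $i$, the event
$A_i$ holds and either $F_i(\xi)=0$ or $F_{3-i}(\xi)\ne0$. By the two bounds
above, the probability of failure tends to $0$, uniformly in the laws of the
$\xi_j$. It remains to fix a large $n$, and a choice of $F_1,F_2$ for which the
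probability of failure is at most its mean.
\end{proof}

\subsection{End of the proof}
Fix $L$ and $\eps$. We first approximate a single algebraic measure
$\lambda_Y$. Let $q$ and $V=V_1=V_2$ be given by Lemma \ref{scale} for
$Y_1=Y_2=Y$.

\medskip\noindent\emph{Ergodic algebraic measures.}
Let $\rho$ be the Haar measure of $\Hom(R,V)\subset X_q$. Its marginal is
$u_V$. It is ergodic, since multiplication by $t$ has no nonzero periodic point
in the dual group $R\otimes V^*$. The group $Z=\Delta(\Hom(R,V))$ is invariant
under $q\Z^r$. Thus $\widehat\rho=\lambda_Z$ is algebraic and ergodic, and
$\|\lambda_Z-\lambda_Y\|_L\le2\eps$.

\medskip\noindent\emph{Orbit measures.}
Let $f$ be an irreducible polynomial of degree greater than $d$, and let $H$ be
the subgroup generated by the $g_i$ in the multiplicative group of the field
$R/fR$. Note that $|H|\ge\deg f$. Choose $y$ uniformly in the finite group
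$\Hom(R/fR,V)$, and let $\rho_y$ be its orbit measure. Fix a nontrivial
character $\chi$ of $\F_p$. The nontrivial Fourier coefficients of the marginal
of $\rho_y$, as a measure on $V^d$, are
\[
\frac1{|H|}\sum_{h\in H}\chi(\langle y,hw\rangle),\qquad
0\ne w\in\cP_d\otimes V^* .
\]
The elements $hw$ of $(R/fR)\otimes V^*$ are distinct, so each of these
coefficients has mean square $1/|H|$. Their number does not depend on $f$. For
$\deg f$ large, some $\rho_y$ therefore has marginal within $\eps$ of $u_V$.
Then $\widehat{\rho_y}$ is an orbit measure with
$\|\widehat{\rho_y}-\lambda_Y\|_L\le2\eps$.

This proves the second assertion of the theorem for the elements of $\cA$, and
hence for those of its closure.

\medskip\noindent\emph{Convexity.}
A closed set that is stable under taking midpoints is convex. So it suffices to
approximate $\frac12(\lambda_{Y_1}+\lambda_{Y_2})$ by algebraic measures. Let
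$q,V_1,V_2$ be given by Lemma \ref{scale}. Take $E=R/fR$, with $f$ irreducible
of degree greater than $d$. Apply Lemmas \ref{zeros} and \ref{realize} with
$\eps/4$ to obtain first $n$, then $q_1,\Omega,\xi$, and then $F_1,F_2$. Let
$D_{i,l}\in\cC_{q_1}$ correspond to the $l$-th coordinate $F_{i,l}$ of $F_i$.
The disjoint sets
\[
\Omega_i=\{a\in\Omega:\ F_i(\xi(a))\ne0,\ F_{3-i}(\xi(a))=0\},\qquad i=1,2,
\]
both have density at least $(1-\eps)/2$.

Let $\Tr:E\otimes\cP_q^*\to\cP_q^*$ be induced by the trace of $E$ over $\F_p$.
For $z=(z_{i,l})$ with $z_{i,l}\in E\otimes V_i$, define $y_z\in X_q$ by
\[
y_z(w)=\Tr\Bigl(\sum_{i,l}D_{i,l}(w)\,z_{i,l}\Bigr).
\]
The $y_z$ form a finite subgroup $Z_0$ of $X_q$. It is invariant under
$q_1\Z^r$, because $\sigma^{q_1a}y_z=y_{\theta(g^a)z}$. Let $\rho$ be the law of
$\sigma^ay_z$, where $z$ and $a\in B_{q_1}$ are uniform and independent. Then
$\rho$ is invariant and $\widehat\rho=\lambda_Z$, where $Z=\Delta Z_0$ is
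invariant under $qq_1\Z^r$.

Fix $a\in\Omega_i$. By Lemma \ref{realize}, for $0\le k<d$,
\[
(\sigma^ay_z)(t^k)=\Tr(\zeta^kz'),\qquad
z'=\theta(g^a)\sum_lF_{i,l}(\xi(a))\,z_{i,l}.
\]
As $F_i(\xi(a))\ne0$, the vector $z'$ is uniform in $E\otimes V_i$. The elements
$1,\zeta,\dots,\zeta^{d-1}$ are linearly independent over $\F_p$, so the map
$z'\mapsto(\Tr(\zeta^kz'))_{k<d}$ is onto $V_i^d$. Thus
$((\sigma^ay_z)(t^k))_{k<d}$ has law $u_{V_i}$.

It follows that the marginal of $\rho$ dominates
$\frac{1-\eps}2(u_{V_1}+u_{V_2})$, and so is within $\eps$ of
$\frac12(u_{V_1}+u_{V_2})$. Lemma \ref{scale} gives
$\|\lambda_Z-\frac12(\lambda_{Y_1}+\lambda_{Y_2})\|_L\le2\eps$, which proves
Theorem \ref{t1}. \qed

\section{Proof of Theorem \ref{t2}}

Here $p=3$, $g=(t,-1-t)$ and $d=2$. We take $E=\F_3$ and $\theta(h)=h(1)$. Then
$\theta(g^a)=1$ for all $a$. Since the $g^a$ span $R$, the space $\cC_q$ is
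exactly the set of points $x\in X$ fixed by $q\Z^2$, and $\wt x(a)=x_a$. The
variables $\xi_j$ of Lemma \ref{realize} are uniform on $\F_3$. In this
situation we can control the values of a multi-affine polynomial, and not only
its zeros.

\begin{lemma}\label{step}
For every $\eps>0$ there are $n$ and a multi-affine $F:\F_3^n\to\F_3$ that takes
each of the values $0$ and $1$ on a proportion at least $\frac12-\eps$ of
$\F_3^n$.
\end{lemma}

\begin{proof}
Let $m=\lfloor n/3\rfloor$ and $T=n^{1/4}$. Choose independent uniform linear
forms $\ell_1,\dots,\ell_n$ on $\F_2^m$, and put
\[
F(\xi)=\sum_{v\in\F_2^m}\ \prod_{j:\,\ell_j(v)=1}\xi_j .
\]
Fix $\xi\in\F_3^n$, with $N$ zero coordinates, and let
\[
K=\bigcap_{j:\,\xi_j=0}\ker\ell_j,\qquad\ell=\sum_{j:\,\xi_j=-1}\ell_j .
\]
Then $F(\xi)=\sum_{v\in K}(-1)^{\ell(v)}$.

If $N\ge m+T$, then $K\ne\{0\}$ with probability at most $2^{m-N}\le2^{-T}$.
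When $K=\{0\}$ we have $F(\xi)=1$.

If $N\le m-T$ and some $\xi_j$ equals $-1$, then $\dim K\ge T$, and $\ell$ is
uniform and independent of $K$. So $\ell$ vanishes on $K$ with probability at
most $2^{-T}$. When it does not, we have $F(\xi)=0$.

As $n\to\infty$, each of these two cases covers a proportion of $\F_3^n$ that
tends to $\frac12$. For some choice of the $\ell_j$, the points in the two cases
at which $F$ does not take the stated value make up a proportion at most
$2^{-T}$ of $\F_3^n$.
\end{proof}

Write $\mu_x$ for the orbit measure of a periodic point $x$. Let $x',x''$ be
fixed by $q_0\Z^2$, and fix $L$ and $\eps$. Choose a power $q$ of $3$ with
$q\ge\max(q_0,L/\eps)$. Take $n$ and $F$ from Lemma \ref{step}, apply Lemma
\ref{realize}, and set
\[
x=x'*_qD_F+x''*_qD_{1-F}\in\cC_{qq_1}.
\]
For $c\in\Omega$ and $a\in qc+B_q$, formula \eqref{product} reads
\[
x_a=F(\xi(c))\,x'_a+\bigl(1-F(\xi(c))\bigr)\,x''_a .
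\]
So $x$ agrees with $x'$ on the square $qc+B_q$ for a set of $c$ of density at
least $\frac12-2\eps$. It agrees with $x''$ on that square for a disjoint set of
$c$ of density at least $\frac12-2\eps$.

Each square consists of full periods of $x'$ and of $x''$. The restriction of
$\sigma^ax$ to $\cP_L$ is determined by the values of $x$ on the segment
$a+\{0,\dots,L-1\}\e$. In each square, this segment leaves the square for a
proportion at most $L/q\le\eps$ of the points $a$. Therefore
\[
\bigl\|\mu_x-\tfrac12(\mu_{x'}+\mu_{x''})\bigr\|_L\le5\eps .
\]
The closure in Theorem \ref{t2} is thus stable under taking midpoints, and so
it is convex. \qed

\section{Proof of Corollary \ref{c1}}

We follow Poulsen's inductive construction \cite{P}, with extra conditions that
make the resulting set a face. Fix a metric for the weak topology on the
probability measures on $X$, and let
\[
\pi_N(x)=N^{-r}\sum_{a\in\{0,\dots,N-1\}^r}\delta_{\sigma^ax}.
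\]
Starting from $\mu_0=\delta_0$ and $\mu_1=m_X$, we choose ergodic algebraic
measures $\mu_n$ and integers $N_n\ge n$ such that the open sets
\[
U_n=\{x:\ \operatorname{dist}(\pi_{N_n}(x),\mu_i)<1/n\ \text{ for some }i\le n\}
\]
satisfy
\begin{equation}\label{face}
\mu_k(U_n)>1-2^{-n}\qquad(k\ge0,\ n\ge1).
\end{equation}

Suppose that $\mu_0,\dots,\mu_n$ have been chosen. By the ergodic theorem,
\eqref{face} holds for $k\le n$ if $N_n$ is large. The conditions
$\nu(U_j)>1-2^{-j}$, $1\le j\le n$, define an open convex subset of $\cM$ that
contains $\mu_0,\dots,\mu_n$. By Theorem \ref{t1} we may choose $\mu_{n+1}$ in
this subset, within $1/n$ of any prescribed convex combination of
$\mu_0,\dots,\mu_n$. We prescribe these combinations so that every finitely
supported rational probability vector is used infinitely often.

The closure $\cK$ of $\{\mu_n:n\ge0\}$ is then the closed convex hull of the
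$\mu_n$. Let $\nu\in\cK$. By \eqref{face}, $\nu(\overline{U_n})\ge1-2^{-n}$, so
$\nu$-almost every $x$ lies in $\overline{U_n}$ for all large $n$. Hence the
limit $\pi(x)=\lim_N\pi_N(x)$, which exists almost everywhere, belongs to $\cK$
for $\nu$-almost every $x$.

If $\nu=\alpha\nu'+(1-\alpha)\nu''$ with $\nu',\nu''\in\cM$ and $0<\alpha<1$,
then $\nu'$ is absolutely continuous with respect to $\nu$. Consequently
$\nu'=\int\pi(x)\,d\nu'(x)$ belongs to $\cK$. So $\cK$ is a closed face of
$\cM$, and in particular a metrizable Choquet simplex. It is not a point, and
its extreme points $\mu_n$ are dense in it. By \cite{LOS} it is the Poulsen
simplex. \qed

\end{document}
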